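# ANGULAR MOMENTUM, MODULAR COVARIANCE AND THE SPLIT PROPERTY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunetti, Guido and Longo derived a positive energy action of the Poincaré group from modular covariance. We complete their criterion to an equivalence. In any space-time dimension $d\ge3$, a local net is modular covariant if and only if it carries a positive energy Poincaré action for which the angular momentum of localized vectors is bounded linearly in radius times energy. It is enough that, at bounded energy, the angular momentum distribution of such vectors decays at some fixed exponential rate. Decay like $e^{-N^\gamma}$ is not enough for any $\gamma<1$: we construct nets with this decay which satisfy wedge duality, energy nuclearity and the split property, but violate both modular covariance and the spin-statistics relation. This disproves the conjecture that these two properties follow from the split property.

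## Introduction

This paper compares two properties of a local net of von Neumann algebras on Minkowski space. One is Poincaré covariance with positive energy. The other is modular covariance, which requires the modular groups of the wedge algebras to move the local algebras as the boosts do. Nets generated by finite-component Wightman fields have both [2].

Brunetti, Guido and Longo proved that the second property implies the first [7, Theorem 2.3]. Guido and Longo added the PCT and spin-statistics theorems [14]. Other forms of the geometric hypothesis were studied in [9, 13, 18], and other symmetry groups in [22].

The converse is the problem of finding an algebraic Bisognano–Wichmann theorem. In dimension $d\ge3$ it has been solved for conformal nets [6], for classes of asymptotically complete theories [23, 12], and for nets of standard subspaces with scalar representations [20]. For general nets there are the criteria of Borchers [5] and of Guido and Longo [15]. Both assume an analytic continuation of the boost orbits across the whole strip predicted by the conclusion.

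Some hypothesis is needed. Streater's infinite-component fields [24] have a covariant representation that is not the modular one, and examples without modular covariance are given in [25, 21]. The split property makes the covariant representation unique [6], and it has been the standard candidate for the missing hypothesis. It was expected to imply the spin-statistics relation in [7, Section 3], and modular covariance in [14, Introduction]; see also [19, Section 10.3].

Our first result identifies the missing hypothesis as the inequality
$$\|LA\Omega\|\le b\,\big(R\,\|HA\Omega\|+\|A\Omega\|\big).$$
Here $A$ is a self-adjoint observable localized within radius $R$, $H$ is the energy and $L$ is one component of the angular momentum. This inequality, with any constant $b$, is equivalent to the Bisognano–Wichmann property. So is exponential decay in $L$ at bounded energy, with any fixed rate. Neither condition involves boosts or modular objects, and we assume no duality, mass gap or particle interpretation. The main theorem of [7] thus becomes a necessary and sufficient condition.

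Our second result is that exponential decay cannot be replaced by any stretched exponential, even in the presence of wedge duality, nuclearity and the split property. In particular both expectations quoted above are false.

The first proof rests on the classical idea that a boost with rapidity $2\pi i$ is a full rotation [17, 10]. The new point is that this complex boost is a product of Lorentz-transformed rotations with arbitrarily small complex angles. The counterexamples are subnets of a net of Streater's type, obtained by applying entire functions of the spin operator. Momentum-dependent factors were used by Yngvason [25], without Lorentz covariance, and entire functions of small order come from Jaffe [16].

Section 1 contains two elementary tools. Section 2 proves the characterization and Section 3 constructs the counterexamples. The last section states what remains open.

## 1. Separate analyticity and products of rotations

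We need a special case of Bernstein's theorem on separately analytic functions [1].

**1.1 Lemma.** *Let $f$ be continuous on $[-r,r]^3$. Suppose that, whenever two variables are fixed in $[-r,r]$, $f$ extends holomorphically in the third to the disc $|z|<2r$, with modulus at most $m$. Then $f$ extends holomorphically from $(-r/4,r/4)^3$ to the polydisc $|z_j|<r/4$, with modulus at most $C_0m$, where $C_0$ is an absolute constant.*

**Proof.** Take $r=1$. Since $\cosh1<2$, the function $f(\cos\theta_1,\cos\theta_2,\cos\theta_3)$ extends in each variable separately to $|\mathrm{Im}\,\theta_j|\le1$. Shifting one contour shows that its cosine coefficients satisfy
$$|c_n|\le8m\,e^{-\max n_j}\le8m\,e^{-(n_1+n_2+n_3)/3}.$$
Thus $f=\sum c_nT_{n_1}(z_1)T_{n_2}(z_2)T_{n_3}(z_3)$, where $T_k$ are the Chebyshev polynomials. They satisfy $|T_k(z)|\le e^{k/4}$ for $|z|<1/4$. ∎

Let $\Lambda(t)$ and $r(\varphi)$ be the one-parameter subgroups of the universal covering of $SL(2,\mathbf R)$ lying over
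$$\begin{pmatrix}e^{-\pi t}&0\\0&e^{\pi t}\end{pmatrix},\qquad\begin{pmatrix}\cos\varphi/2&\sin\varphi/2\\-\sin\varphi/2&\cos\varphi/2\end{pmatrix}.$$
For $\varepsilon\ge0$ and $u\in\mathbf R^3$ define, in the covering group,
$$\Phi_\varepsilon(u)=e^{u_1X_\varepsilon}e^{u_2Y_\varepsilon}e^{u_3X_\varepsilon},\qquad X_\varepsilon=\begin{pmatrix}0&1\\-\varepsilon^2&0\end{pmatrix},\quad Y_\varepsilon=\begin{pmatrix}0&\varepsilon^2\\-1&0\end{pmatrix}.$$
For $\varepsilon>0$, the $j$-th factor is conjugate to $r(2\varepsilon u_j)$ by an element $\Lambda(t)$ independent of $u$.

**1.2 Lemma.** *For every sufficiently small $\varepsilon>0$ there is a holomorphic map $a\mapsto u(a)$ from the annulus $1/2<|a|<2$ into the polydisc $|u_j|<3$, real for real $a$, such that*
$$\Phi_\varepsilon(u(e^{-\pi t}))=\Lambda(t)r(\pi)\quad(t\in\mathbf R,\ \pi|t|<\log2),\qquad\Phi_\varepsilon(u(-1))=r(-\pi).$$

**Proof.** The matrix underlying $\Phi_\varepsilon(u)$ is entire in $(\varepsilon,u)$. For $\varepsilon=0$ it equals
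$$\begin{pmatrix}1-u_1u_2&u_1+u_3-u_1u_2u_3\\-u_2&1-u_2u_3\end{pmatrix}.$$
This defines a biholomorphic map of $\{u_2\ne0\}$ onto an open subset of $SL(2,\mathbf C)$. It sends $(a,1/a,a)$ to $\left(\begin{smallmatrix}0&a\\-1/a&0\end{smallmatrix}\right)$.

By the implicit function theorem and compactness of the closed annulus, for small $\varepsilon$ the latter matrix has a unique preimage $u(a)$ near $(a,1/a,a)$. This preimage is holomorphic in $a$ and tends uniformly to $(a,1/a,a)$ as $\varepsilon\to0$. By uniqueness it is real for real $a$. The two identities therefore hold up to central elements.

For $|\varphi|<2\pi$ we have $r(\varphi)=\Phi_0(\tan\frac\varphi4,\sin\frac\varphi2,\tan\frac\varphi4)$, first for the matrices and then in the covering by continuity. Hence $\Phi_\varepsilon(u(\pm1))\to r(\pm\pi)$. As the centre is discrete, equality holds for small $\varepsilon$. Continuity in $t$ completes the proof. ∎

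## 2. Modular covariance and the angular momentum of localized vectors

We work in the setting of [7], on Minkowski space of dimension $d\ge3$. A *local net* assigns von Neumann algebras $\mathcal A(\mathcal O)$ on a separable Hilbert space $\mathcal H$ to the double cones. It is isotonous, space-like separated algebras commute, and a unit vector $\Omega$ is cyclic for every $\mathcal A(\mathcal O)$.

The algebra $\mathcal A(W)$ of a wedge is generated by the algebras of the double cones in $W$. Its modular operator with respect to $\Omega$ is $\Delta_W$. For $W_1=\{x_1>|x_0|\}$, let $\Lambda_{W_1}(t)$ be the boost with rapidity $-2\pi t$ in the $x_1$ direction, and define $\Lambda_W$ by conjugation. The net is *modular covariant* if
$$\Delta_W^{it}\mathcal A(\mathcal O)\Delta_W^{-it}=\mathcal A(\Lambda_W(t)\mathcal O)\quad\text{for all }W,\ \mathcal O,\ t.$$

By a *covariant representation* we mean a strongly continuous unitary representation $U$ of the universal covering of $\mathcal P_+^\uparrow$ which fixes $\Omega$, acts covariantly on the net and satisfies the spectrum condition. One-parameter subgroups and their lifts are denoted by the same symbols. The group of Section 1 acts on the coordinates $x_0,x_1,x_2$, with $\Lambda=\Lambda_{W_1}$ and with $r(\varphi)$ the rotations of the $(x_1,x_2)$ plane.

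We write $U(r(\varphi))=e^{i\varphi L}$ and denote the Hamiltonian by $H$. Spectral projections are written $\mathbf 1(\cdot)$. We put $P_E=\mathbf 1(H\le E)$ and $\mathcal O_R=\{|x_0|+|\mathbf x|<R\}$. Scalar products are linear in the second variable.

**2.1 Theorem.** *For a local net with a covariant representation $U$, the following are equivalent.*

*(i) $U(\Lambda_W(t))=\Delta_W^{it}$ for every wedge $W$ and every $t$.*

*(ii) There is $b>0$ such that, for all $R>0$ and all self-adjoint $A\in\mathcal A(\mathcal O_R)$ with $A\Omega\in D(H)$, one has $A\Omega\in D(L)$ and*
$$\|LA\Omega\|\le b\,\big(R\,\|HA\Omega\|+\|A\Omega\|\big).$$

*(iii) There is $\rho>0$ such that, for every local operator $A$ and every $E$,*
$$\|\mathbf 1(|L|\ge N)P_EA\Omega\|=O(e^{-\rho N}),\qquad N\to\infty.$$

*In this case $U(r(2\pi))=1$, and $b$ and $\rho$ can be chosen independently of the net.*

**2.2 Corollary.** *A local net is modular covariant if and only if it has a covariant representation satisfying (ii), or equivalently (iii). There is at most one such representation.*

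**Proof.** By [7, Theorem 2.3], a modular covariant local net has a covariant representation satisfying (i). Conversely, (i) implies modular covariance. It also determines $U$, because the boosts generate the group. ∎

For the proof of Theorem 2.1, let $\mathcal V_R$ be the closure of $\mathcal A(\mathcal O_R)_{sa}\Omega$. This real subspace is rotation invariant, hence invariant under bounded, real, even Borel functions of $L$. We also note that, as $g$ ranges over a compact set of Lorentz transformations,
$$g\mathcal O_R\subset\mathcal O_{CR},\qquad U(g)P_E\mathcal H\subset P_{CE}\mathcal H,\tag{2.1}$$
with $C$ depending only on the compact set.

Let $\Delta,J$ be the modular objects of $\mathcal A(W_1)$. Borchers' theorem [3] gives, for translations $x$,
$$\Delta^{it}U(x)\Delta^{-it}=U(\Lambda(t)x),\qquad JU(x)J=U(jx),\tag{2.2}$$
where $j$ changes the signs of $x_0$ and $x_1$. The next lemma uses these relations in the manner of [4], and needs none of (i)–(iii).

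**2.3 Lemma.** *For $\xi\in\mathcal V_R$, the function $t\mapsto P_E\Delta^{it}\xi$ extends to an entire function with period $i$. On $|z|\le1/2$ its norm is at most $e^{CRE}\|\xi\|$, with $C$ an absolute constant.*

**Proof.** Let $a=Re_1$, so that $\mathcal O_R+a\subset W_1$. By (2.2),
$$P_E\Delta^{it}\xi=P_EU(-\Lambda(t)a)\cdot\Delta^{it}U(a)\xi.$$
The first factor is entire in $t$, with norm at most $e^{CRE}$ on $|z|\le1/2$. By Tomita's theory the second extends to $-1/2\le\mathrm{Im}\,z\le0$, with norm at most $\|\xi\|$, and $\Delta^{1/2}U(a)\xi=JU(a)\xi$. Since $\Lambda(t-i/2)a=-\Lambda(t)a$, the value of the product at $t-i/2$ is
$$P_EU(\Lambda(t)a)\Delta^{it}JU(a)\xi=P_E\Delta^{it}J\xi.$$

By locality, $\mathcal A(\mathcal O_R-a)\subset\mathcal A(W_1)'$. The same argument with $-a$ therefore gives an extension to $0\le\mathrm{Im}\,z\le1/2$, with the same value $P_E\Delta^{it}J\xi$ at $t+i/2$. Morera's theorem yields the periodic entire extension. ∎

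**2.4 Lemma.** *Assume (iii). Let $A$ be local and $\psi\in P_E\mathcal H$. There is a holomorphic function $h$ on the strip $\pi|\mathrm{Re}\,z|<\log2$ such that*
$$h(t)=\langle\psi,U(\Lambda(t))A\Omega\rangle\quad(t\text{ real}),\qquad h(i)=\langle\psi,U(r(-2\pi))A\Omega\rangle.$$

**Proof.** Apply the uniform boundedness principle to (iii) on the Banach space $\mathcal A(\mathcal O_{R'})$. For all $R',E'$ we obtain
$$\|e^{\rho|L|/2}P_{E'}B\Omega\|\le C(R',E')\|B\|,\qquad B\in\mathcal A(\mathcal O_{R'}).\tag{2.3}$$
Fix $\varepsilon<\rho/96$ as in Lemma 1.2, and put
$$f(u)=\langle\psi,U(\Phi_\varepsilon(u)r(-\pi))A\Omega\rangle,\qquad u\in[-12,12]^3.$$
As a function of $u_j$, this has the form $\langle\psi',e^{2i\varepsilon u_jL}B\Omega\rangle$, with $\|\psi'\|=\|\psi\|$ and $\|B\|=\|A\|$. By (2.1), $\psi'\in P_{E'}\mathcal H$ and $B\in\mathcal A(\mathcal O_{R'})$, with $R',E'$ independent of the other variables. So (2.3) gives a uniformly bounded extension to $|u_j|<24$.

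By Lemma 1.1, $f$ extends to the polydisc $|u_j|<3$. Set $h(z)=f(u(e^{-\pi z}))$ and apply Lemma 1.2. ∎

**Proof of Theorem 2.1.** (iii)⇒(i). The unitaries $U(\Lambda(t))$ preserve $\mathcal A(W_1)$ and $\Omega$, so they commute with $\Delta$. Hence
$$U(\Lambda(t))=e^{itQ}\Delta^{it}$$
for a self-adjoint $Q$. By (2.2), $Q$ commutes with the translations.

Let $\psi$ have bounded spectral support for both $H$ and $Q$, and let $A$ be local and self-adjoint. For large $E$,
$$h(t)=\langle e^{-itQ}\psi,P_E\Delta^{it}A\Omega\rangle.$$
Continue both sides to $z=i$. Lemmas 2.3 and 2.4 give
$$\langle U(r(2\pi))\psi,A\Omega\rangle=\langle e^{-Q}\psi,A\Omega\rangle.$$
By cyclicity, $e^{-Q}\psi=U(r(2\pi))\psi$. The positive operator $e^{-Q}$ is thus isometric on a core. Therefore $Q=0$ and $U(r(2\pi))=1$. Covariance gives (i) for all wedges.

(i)⇒(ii). In the group of Section 1, choose three conjugates $\Lambda_1,\Lambda_2,\Lambda_3$ of $\Lambda$ with linearly independent generators. For unit vectors $\xi\in\mathcal V_R$ and $\psi\in P_E\mathcal H$, consider
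$$\langle\psi,U(\Lambda_1(t_1)\Lambda_2(t_2)\Lambda_3(t_3))\xi\rangle.$$
By (i), (2.1) and Lemma 2.3, this function satisfies the hypothesis of Lemma 1.1 with $r=1/4$ and $m=e^{CRE}$.

The $t_j$ are analytic coordinates near the identity. Hence $\varphi\mapsto e^{i\varphi L}P_E\xi$ extends holomorphically to a disc $|\varphi|\le2\rho_0$, with norm at most $C_0e^{CRE}$. All constants here are absolute. Cauchy's estimates give
$$\|e^{\rho_0|L|}P_E\xi\|\le2C_0e^{CRE}\|\xi\|,\qquad\xi\in\mathcal V_R.$$

Apply this to $\xi'=\mathbf 1(N\le|L|<2N)\xi\in\mathcal V_R$, with $E=\rho_0N/(2CR)$. If $N$ is at least an absolute constant $N_0$, we get $\|P_E\xi'\|\le\frac12\|\xi'\|$. Thus $\|H\xi'\|\ge\frac E2\|\xi'\|$, and
$$\|L\xi'\|\le2N\|\xi'\|\le(8C/\rho_0)\,R\,\|H\xi'\|.$$
Since $L$ and $H$ commute, we may sum the squares over $N=2^kN_0$. The part $|L|<N_0$ contributes at most $N_0\|\xi\|$. This proves (ii) with an absolute constant.

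(ii)⇒(iii). Let $\xi\in\mathcal V_R$ and $\xi_N=\mathbf 1(|L|\ge N)\xi\in\mathcal V_R$. For large $N$ set
$$m=\frac{N-b}{2bR},\qquad n=\lfloor Rm/e\rfloor,\qquad q(x)=\left(\frac{\sin(Rx/n)}{Rx/n}\right)^n.$$
The function $q$ is the Fourier transform of a probability density on $[-R,R]$. So $q(H)$ maps $\mathcal A(\mathcal O_R)_{sa}\Omega$ into $\mathcal A(\mathcal O_{2R})_{sa}\Omega$. Since $Hq(H)$ is bounded and $L$ is closed, (ii) extends to $q(H)\xi_N$ and yields
$$m\|q(H)\xi_N\|\le\|Hq(H)\xi_N\|.$$

For $x\ge m$ we have $x|q(x)|\le m(n/Rm)^n\le me^{-n}$. If $\sigma$ is the spectral measure of $H$ in $\xi_N$, it follows that
$$\int_{[0,m]}(m^2-x^2)q(x)^2\,d\sigma(x)\le m^2e^{-2n}\|\xi\|^2.$$
As $N\to\infty$, we have $m\to\infty$ and $q\to1$ uniformly on $[0,E]$. Hence $\|P_E\xi_N\|\le2e^{-n}\|\xi\|$ for large $N$. Splitting $A$ into real and imaginary parts gives (iii) with $\rho=1/(2eb)$. ∎

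## 3. Split nets without modular covariance

A net is *split* if there is a type I factor between $\mathcal A(\mathcal O_1)$ and $\mathcal A(\mathcal O_2)$ whenever $\overline{\mathcal O}_1\subset\mathcal O_2$. It satisfies *energy nuclearity* [11, 8] if, for each $\mathcal O$, the maps
$$\Theta_\beta:\mathcal A(\mathcal O)\ni A\mapsto e^{-\beta H}A\Omega,\qquad\beta>0,$$
are nuclear, with $\|\Theta_\beta\|_1\le\exp((\beta_0/\beta)^n)$ for some $\beta_0,n>0$. By [8], a translation covariant local net with positive energy, unique vacuum and energy nuclearity is split.

**3.1 Theorem.** *Let $d\ge3$ and $0<\gamma<1$. There is a local net with a covariant representation $U$, a unique vacuum and a mass gap, such that:*

*(a) $\mathcal A(W)'=\mathcal A(W')$ for every wedge;*

*(b) energy nuclearity and the split property hold;*

*(c) $\|\mathbf 1(|L|\ge N)P_EA\Omega\|=O(e^{-N^\gamma})$ for every local $A$ and every $E$;*

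*(d) $U(r(2\pi))\ne1$, and the net is not modular covariant.*

Since $\gamma$ is arbitrary, it suffices in (c) to obtain $O(e^{-cN^\gamma})$, with $c>0$ depending on $A$ and $E$. We put
$$s=1+1/\gamma>2.$$
The positive constants $C,c$ may change from line to line.

We first describe the index space of the field. Let $G=KAN$ be the twofold covering of the connected Lorentz group, with $K$ the stabilizer of $e_0$. Give its Lie algebra $\mathfrak g$ the norm for which the standard boost and rotation generators are orthonormal.

The group $G$ acts unitarily on the half-densities on $G/AN\simeq K$. Let $D$ be the restriction of this action to the subspace $F\subset L^2(K)$ on which $r(2\pi)$ acts as $-1$. It preserves the subspace $F_{\mathbf R}$ of real functions. Let $\nu\ge0$ be the square root of the Casimir operator of $K$ on $F$, and let $F_N=\mathbf 1(\nu\le N)F$. Since $\nu^2$ is the Laplacian of $K$, there is $q$ with $\dim F_N\le CN^q$ for $N\ge1$.

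**3.2 Lemma.** *For $v\in F_N$ and $X_j\in\mathfrak g$ with $|X_j|\le1$,*
$$\|D(X_1)\cdots D(X_n)v\|\le C^n(N+n)^n\|v\|.\tag{3.1}$$
*Let $T$ be either $|D(X)|$ with $|X|=1$, or $\lambda^{-1}D(g)^{-1}\nu D(g)$ with $\|\mathrm{Ad}\,g^{-1}\|\le\lambda$. Then, with $c$ independent of these choices,*
$$\|e^{2cT}v\|\le4e^N\|v\|,\qquad v\in F_N,\tag{3.2}$$
$$\|\mathbf 1(T\ge M)v\|\le4e^{-cM}\|v\|+\|\mathbf 1(\nu>cM)v\|,\qquad v\in F,\ M>0.\tag{3.3}$$

**Proof.** Each $D(X)$ is a first order differential operator on $K$, so $\|D(X)v\|\le C|X|\,\|(1+\nu)v\|$. The map $\mathfrak g\otimes F_N\to F$ is $K$-equivariant. By the triangle inequality, the square root of the Casimir operator is at most $N+C$ on its domain. Thus $D(X)F_N\subset F_{N+C}$, and (3.1) follows.

Since $(N+n)^n\le n!\,e^{N+n}$, we get $\|T^{2n}v\|\le C^{2n}(2n)!\,e^N\|v\|$ for $v\in F_N$. Summing the series of $\cosh(2cT)$, with $c$ small, gives (3.2). For (3.3), split $v$ at $\nu=cM$ and apply (3.2) to the lower part. ∎

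Let $\mathfrak h$ be the space of $F$-valued $L^2$ functions on the hyperboloid $p^2=1$, $p_0>0$, with its invariant measure $\mu$. It carries the representation
$$(U(x,g)\eta)(p)=e^{ip\cdot x}D(g)\eta(g^{-1}p).$$
Let $\mathfrak h_0(\mathcal O)$ be the closed real span of the vectors $\hat fv$, with $f\in C_c^\infty(\mathcal O)$ real and $v\in F_{\mathbf R}$. This is the one-particle net of infinitely many free scalar fields. It is local and satisfies wedge duality [2]. As in Streater's example [24], it is also covariant under $U$.

Let $g_p$ be the pure boost with $g_pe_0=p$, so that $\|\mathrm{Ad}\,g_p^{\pm1}\|\le2p_0$. The spin operator
$$(S\eta)(p)=S_p\eta(p),\qquad S_p=D(g_p)\nu D(g_p)^{-1},$$
commutes with $U$. It also commutes with the commutant of $U$, which by Mackey's theory is induced from $D(K)'$. Its square is the Pauli–Lubanski Casimir operator, a real homogeneous polynomial of degree four in the generators of $U$.

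For integers $k\ge1$ consider the entire functions
$$w_k(x)=\prod_{j\ge k}(1+x^2j^{-2s}).$$
Counting the factors which are at least $2$, and comparing the logarithm with an integral, we find
$$2^{x^{1/s}-k}\le w_k(x)\le e^{Cx^{1/s}},\qquad x\ge0.\tag{3.4}$$

Let $\mathcal D(\mathcal O)$ consist of the vectors which belong to $\mathfrak h_0(\mathcal O_1)$ for some double cone with $\overline{\mathcal O}_1\subset\mathcal O$, and to the domain of $e^{tS^{1/s}}$ for all $t$. Let $k(\mathcal O)$ be the proper time between the tips of $\mathcal O$, rounded up to an integer. Define
$$\mathfrak h(\mathcal O)=\overline{w_{k(\mathcal O)}(S)\,\mathcal D(\mathcal O)}.$$
Finally, let $\mathcal A(\mathcal O)$ be generated by the Weyl operators of $\mathfrak h(\mathcal O)$ on the symmetric Fock space over $\mathfrak h$. We write $U$ also for its second quantization.

**3.3 Proposition.** *$\mathcal A$ is a local net with covariant representation $U$, and it satisfies wedge duality.*

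**Proof.** Covariance follows from the definitions.

Let $\eta\in\mathcal D(\mathcal O)$, and let $\phi$ be a real test function on the Poincaré group, supported near the identity. Then $U(\phi)S^2\eta=U(\phi')\eta$, where $\phi'$ is real and supported in the support of $\phi$. Letting $\phi$ run through an approximate identity gives $S^2\mathcal D(\mathcal O)\subset\mathcal D(\mathcal O)$.

Consequently $w_k(S)\mathcal D(\mathcal O)$ increases with $k$, which proves isotony. The partial products of $w_k(S)\eta$ converge by dominated convergence. Hence $\mathfrak h(\mathcal O)\subset\mathfrak h_0(\mathcal O)$, which proves locality.

Call a real test function *admissible* if $\hat f(p)=O(e^{-|p|^{\gamma'}})$ for some $\gamma'>\gamma$. Since $\gamma<1$, convolution with compactly supported Gevrey functions shows that admissible functions are dense among the real test functions on $\mathcal O$. Let $F_*$ be the real span of the vectors $D(g)v$, with $g\in G$ and $v$ a real vector in some $F_N$. Young's inequality gives $t(\lambda x)^{1/s}\le2cx+C_t\lambda^\gamma$. With (3.2) it yields
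$$\|e^{tS_p^{1/s}}v\|\le\exp(C_{t,v}\,p_0^\gamma),\qquad v\in F_*.$$
So $\hat fv\in\mathcal D(\mathcal O)$ for admissible $f$ supported in $\mathcal O$. In particular $\mathcal D(\mathcal O)$ is dense in $\mathfrak h_0(\mathcal O)$.

To prove cyclicity, let $k=k(\mathcal O)$ and let $P$ project onto the closed complex span of these vectors $w_k(S)\hat fv$. By positivity of the energy and the Reeh–Schlieder argument, this span is translation invariant. It is therefore invariant under bounded functions of $p$. We can choose $\hat f$ nonzero almost everywhere on the hyperboloid. Thus the range of $P$ is the closed span of all $w_k(S)\varphi v$, with $\varphi(p)$ bounded and compactly supported and $v\in F_*$.

This space is $U$-invariant, so $P$ commutes with $S$. Since $w_k(S)$ is injective, $1-P$ annihilates all the vectors $\varphi v$, and $P=1$. Hence $\Omega$ is cyclic for $\mathcal A(\mathcal O)$.

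Finally, a wedge $W$ is an increasing union of double cones with $k\to\infty$, and $w_k(S)\eta\to\eta$ for $\eta\in\mathcal D(\mathcal O)$. So the spaces $\mathfrak h(\mathcal O)$ with $\mathcal O\subset W$ span $\mathfrak h_0(W)$. The wedge algebras are those of the free fields, and wedge duality follows. ∎

We turn to the phase space estimates. A vector $\eta\in\mathfrak h_0(\mathcal O_R)$ has the form $a(\mathbf p)+ip_0a'(\mathbf p)$, where $a,a'$ are Fourier transforms of real Cauchy data supported in $|\mathbf x|\le R$. Moreover $\|\eta\|^2=\int(\|a\|^2+p_0^2\|a'\|^2)\,d\mu$. By the Paley–Wiener estimate, $\eta$ extends to an entire function with
$$\|\eta(p)\|\le e^{CR(1+|p|)}\|\eta\|,\qquad p\in\mathbf C^d,\ R\ge1.\tag{3.5}$$

The next lemma is the source of compactness. For localized vectors, spin decay of order $1/s$ improves to the higher order $\gamma=1/(s-1)$ at a fixed momentum. Put
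$$\mathcal E_R=\{\eta\in\mathfrak h_0(\mathcal O_R):\|2^{S^{1/s}}\eta\|\le1\}.$$

**3.4 Lemma.** *For $R\ge1$, $\eta\in\mathcal E_R$ and $N>0$,*
$$\|\mathbf 1(\nu\ge N)\eta(e_0)\|\le\exp\big(CR-c(N/R)^\gamma\big),$$
*where $C,c$ depend only on $d$ and $\gamma$.*

**Proof.** Let $\mathbf n,\mathbf e$ be orthonormal spatial vectors and $\ell=(1,\mathbf n)$. Let $X=2^{-1/2}\,\ell\wedge\mathbf e$ be the corresponding unit generator of null rotations. We first prove the bound with $\Pi=\mathbf 1(|D(X)|\ge N)$ in place of $\mathbf 1(\nu\ge N)$.

The element $\mathrm{Ad}(g_p^{-1})X$ is a null rotation generator for the vector $g_p^{-1}\ell$. Its norm is the time component of that vector, namely $\ell\cdot p$. By (3.3),
$$\|\Pi\eta(p)\|\le C\exp\big(-c(N/\ell\cdot p)^{1/s}\big)\,\|2^{S_p^{1/s}}\eta(p)\|.$$

Put $p(\theta)=(\cosh\theta,\mathbf n\sinh\theta)$. Let $y\ge2$, and let $\theta>0$ satisfy $y\le\cosh\theta\le2y$. On the hyperbolic unit ball around $p(\theta)$ we have $\ell\cdot p\le e/y$ and $|p|\le Cy$. The $L^2$ norm of $\Pi\eta$ on this ball is therefore at most $C\epsilon$, where
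$$\epsilon=\exp(-c(Ny)^{1/s}).$$
By (3.5) and Cauchy's estimates, its Lipschitz constant there is at most $e^{CRy}$. Averaging over the concentric ball of radius $\epsilon^{1/d}$ gives
$$\|\Pi\eta(p(\theta))\|\le e^{CRy}\epsilon^{1/d}.\tag{3.6}$$

For a unit vector $v\in F$, let $f(\theta)=\langle v,\Pi\eta(p(\theta))\rangle$. The product $f(\theta)f(-\theta)$ is entire, even and $2\pi i$-periodic, so it equals $\Psi(\cosh\theta)$ with $\Psi$ entire. By (3.5) and (3.6), we have $|\Psi|\le e^{CRy}$ on $|z|\le3y$, and $|\Psi|\le e^{CRy}\epsilon^{1/d}$ on $[y,2y]$.

Apply the two-constants theorem to this disc slit along $[y,2y]$. By scaling, the harmonic measure of the slit has an absolute positive lower bound on $|z|\le y/2$. Evaluating at $z=1$ gives
$$\|\Pi\eta(e_0)\|\le\exp\big(CRy-c(Ny)^{1/s}\big).$$
Choose $Ry=\delta(N/R)^\gamma$, with $\delta$ a small constant. Since $(1+\gamma)/s=\gamma$, we obtain
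$$\|\mathbf 1(|D(X)|\ge N)\eta(e_0)\|\le\exp\big(CR-c(N/R)^\gamma\big).\tag{3.7}$$
If this choice gives $y<2$, then (3.7) already follows from (3.5).

We now pass from null rotations to $\nu$. Let $\kappa\ge1$ be an eigenvalue of $\nu$, and let $v=\mathbf 1(\nu=\kappa)\eta(e_0)$. The projection of $\mathfrak h$ onto the eigenspace $\kappa^2$ of the Casimir operator of $U|_K$ is an integral of $U|_K$ against a real function. It therefore preserves $\mathcal E_R$, and it sends $\eta$ to a vector with value $v$ at $e_0$. So (3.7) holds with $v$ in place of $\eta(e_0)$.

Finitely many of the generators $X$ span $\mathfrak g$. For one of them $\|D(X)v\|\ge2\delta'\kappa\|v\|$, where $\delta'>0$ depends only on $d$. On the other hand,
$$\|D(X)v\|^2\le(\delta'\kappa)^2\|v\|^2+\|D(X)^2v\|\,\|\mathbf 1(|D(X)|\ge\delta'\kappa)v\|,$$
and $\|D(X)^2v\|\le C\kappa^2\|v\|$ by (3.1). Hence
$$\|v\|\le C\|\mathbf 1(|D(X)|\ge\delta'\kappa)v\|\le\exp\big(CR-c(\kappa/R)^\gamma\big).$$
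Summing over $\kappa\ge N$, with the polynomial bound on $\dim F_N$, proves the lemma for $N\ge1$. For $N<1$ it follows from (3.5). ∎

From now on $R\ge1$ is fixed, and constants may depend on it. We write $\chi_E=\mathbf 1(p_0\le E)$ on $\mathfrak h$.

**3.5 Proposition.** *For $E\ge1$ and integers $N\ge1$ there is a rotation invariant subspace $Z_{N,E}\subset\chi_E\mathfrak h$, of dimension at most $CN^{q+d}$, on which $|L|\le2N$, such that*
$$\mathrm{dist}(\chi_E\xi,Z_{N,E})\le\exp\big(CE^2-c(N/E^2)^\gamma\big)\|\xi\|,\qquad\xi\in\mathfrak h(\mathcal O_R).$$

**Proof.** By density we may take $\xi=w_k(S)\eta$, with $\|\xi\|=1$, $k=k(\mathcal O_R)$ and $\eta\in\mathcal D(\mathcal O_R)$. By (3.4), $2^{-k}\eta\in\mathcal E_R$.

For $p_0\le E$, the vector $2^{-k}U(g_p)^{-1}\eta$ lies in $\mathcal E_{CER}$. Its value at $e_0$ is $2^{-k}D(g_p)^{-1}\eta(p)$. Lemma 3.4 gives the first of the following bounds, and (3.3) with $\lambda=2E$ then gives the second:
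$$\|\mathbf 1(S_p\ge N)\eta(p)\|\le e^{CE-c(N/E)^\gamma},\qquad\|\mathbf 1(\nu\ge N)\eta(p)\|\le e^{CE-c(N/E^2)^\gamma}.\tag{3.8}$$

Let $Q_N$ be the space of $F_N$-valued polynomials in $p$ of degree at most $N$. By (3.5), $\mathbf 1(\nu\le N)\eta(p)$ differs from its Taylor polynomial of degree $N$ by at most $2^{-N}e^{CE}$ on the part $p_0\le E$ of the hyperboloid. Thus
$$\mathrm{dist}(\chi_E\eta,\chi_EQ_N)\le e^{CE-c(N/E^2)^\gamma}.$$

Set $Z_{N,E}=w_k(S)\mathbf 1(S\le N)\chi_EQ_N$. It has the stated dimension and angular momentum bounds, because $S$ and $\chi_E$ commute with rotations. Splitting $\xi$ at $S=N$ and using (3.8), we find
$$\mathrm{dist}(\chi_E\xi,Z_{N,E})\le2\sum_{j\ge N}w_k(j+1)\,e^{CE-c(j/E^2)^\gamma}.$$
By (3.4) and Young's inequality, $\log w_k(j+1)\le\frac c2(j/E^2)^\gamma+CE^2$. Summation gives the result. ∎

The passage to Fock space is a variant of the method of [11]. Let $T$ be a self-adjoint contraction on $\mathfrak h$, with second quantization $\Gamma(T)$. Let $(f_i)_{i\ge1}$ be an orthonormal sequence, and let $f_\alpha=\prod_i(\alpha_i!)^{-1/2}a^*(f_i)^{\alpha_i}\Omega$ be the occupation number vectors. Put
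$$[g]=\sup\{|\langle g,\xi\rangle|:\xi\in\mathfrak h(\mathcal O_R),\ \|\xi\|\le1\},\qquad t_i=[Tf_i].$$

**3.6 Lemma.** *For $A\in\mathcal A(\mathcal O_R)$,*
$$|\langle f_\alpha,\Gamma(T)A\Omega\rangle|\le\|A\|\prod_i(6\,i\,t_i)^{\alpha_i}.$$

**Proof.** With commutators understood as forms on finite-particle vectors,
$$\langle a^*(g_1)\cdots a^*(g_n)\Omega,A\Omega\rangle=\langle\Omega,[a(g_1),[\dots,[a(g_n),A]]]\Omega\rangle.$$
Write $a(g)=\frac12(\phi(g)+i\phi(ig))$, where $\phi=a+a^*$. The multiple commutator of $A$ with $\phi(h_1),\dots,\phi(h_n)$ is symmetric in the $h_j$, because commutators of fields are scalars. It vanishes if some $h_j$ lies in the symplectic complement of $\mathfrak h(\mathcal O_R)$.

We may therefore replace each $h_j\in\{g_j,ig_j\}$ by its real orthogonal projection onto $i\mathfrak h(\mathcal O_R)$, whose norm is at most $[g_j]$. Expand the commutators and use $\|\phi(h_1)\cdots\phi(h_l)\Omega\|\le2^l\sqrt{l!}\prod\|h_j\|$. This bounds the expression above by $4^n\sqrt{n!}\,\|A\|\prod[g_j]$.

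Finally, for $n=|\alpha|$, the multinomial theorem and $\sum_i(2i^2)^{-1}<1$ give $n!/\alpha!\le\prod_i(2i^2)^{\alpha_i}$. Since $4\sqrt2<6$, the lemma follows. ∎

**Proof of Theorem 3.1.** Uniqueness of the vacuum and the mass gap are properties of the Fock representation. Part (a) is in Proposition 3.3. For (b) and (c) it suffices to consider $\mathcal O_R$ with $R\ge1$.

(b) Take $T=e^{-\beta p_0}$ with $\beta$ small, and put $E(N)=N^{\gamma/5}$. By Proposition 3.5, for unit vectors $\xi\in\mathfrak h(\mathcal O_R)$,
$$\mathrm{dist}(T\xi,Y_N)\le Ce^{-\beta E(N)},\qquad Y_N=\sum_{j\le N}TZ_{j,E(j)}.$$
The spaces $Y_N$ increase and have dimension at most $CN^{q+d+1}$. Their union is dense, because $T\mathfrak h(\mathcal O_R)$ is total. For an orthonormal basis $(f_i)$ adapted to them, we get
$$t_i\le Ce^{-c\beta i^\tau},\qquad6\,i\,t_i\le C\beta^{-1/\tau}e^{-c\beta i^\tau/2},\qquad\tau=\frac{\gamma}{5(q+d+1)}.$$

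Besides Lemma 3.6, the mass gap gives $|\langle f_\alpha,\Theta_\beta(A)\rangle|\le e^{-\beta|\alpha|}\|A\|$. Take the geometric mean of the two bounds, with weight $\beta^2$ on that of Lemma 3.6. For small $\beta$ this gives
$$|\langle f_\alpha,\Theta_\beta(A)\rangle|\le\|A\|\prod_ix_i^{\alpha_i},\qquad x_i=e^{-\beta/2-c\beta^3i^\tau}.$$
Summing over $\alpha$,
$$\log\|\Theta_\beta\|_1\le-\sum_i\log(1-x_i)\le C\beta^{-1-3/\tau}.$$
Fix one such small value $\beta_1$. For $\beta\ge\beta_1$ the mass gap gives $\|\Theta_\beta\|_1\le1+e^{\beta_1-\beta}\|\Theta_{\beta_1}\|_1$. This proves energy nuclearity, and the split property follows by [8].

(c) Fix $E\ge1$, and take $T=\chi_E$ and $Y_N=\sum_{j\le N}Z_{j,E}$. Choose an adapted orthonormal basis of $\chi_E\mathfrak h$ with $Lf_i=l_if_i$. If $f_i\in Y_{N+1}\ominus Y_N$, then
$$i\le CN^{q+d+1},\qquad|l_i|\le2N+2,\qquad t_i\le Ce^{-cN^\gamma}.$$
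Hence $B=\sum_i6\,i\,t_i\,e^{c'|l_i|^\gamma}$ is finite for small $c'>0$.

A vector of energy at most $E$ contains at most $E$ particles, all in $\chi_E\mathfrak h$. Lemma 3.6 and the subadditivity of $x^\gamma$ give
$$\|e^{c'|L|^\gamma}P_EA\Omega\|\le\|A\|\sum_{n\le E}B^n<\infty.$$

(d) The rotation $U(r(2\pi))$ equals $-1$ on the one-particle space. Suppose that the net were modular covariant. By [7, Corollary 2.8], a split modular covariant net has only one covariant representation, namely the one generated by its modular groups. Then $U$ would satisfy condition (i) of Theorem 2.1, which forces $U(r(2\pi))=1$. This is a contradiction. ∎

## 4. Final comments

In Streater's example the wrong spin can be removed by choosing another covariant representation. For the nets of Theorem 3.1 this is impossible, since the split property makes the representation unique [6].

These nets satisfy duality for wedges, but not Haag duality for double cones. Their dual net is that of infinitely many free scalar fields, which is not split. Whether Haag duality and the split property together imply modular covariance is not settled here. By Theorem 2.1 and the uniqueness just mentioned, this is the question of whether they imply the bound (ii).

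Theorems 2.1 and 3.1 locate the threshold in the scale $e^{-\rho N^\gamma}$ exactly at $\gamma=1$. In condition (iii) the rate $\rho$ may be arbitrarily small, but it is common to all regions and energies. We do not know whether it may be allowed to depend on them arbitrarily.
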